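# Superintegrable Dirac Hamiltonians with central potentials and integrals of motion of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Dirac Hamiltonians with spherically symmetric scalar and vector potentials that have a hidden integral of motion, that is, one not commuting with Dirac's operator $K$. Neither the order nor the tensor rank of the integral is restricted, and the potentials are only assumed to be smooth. Exactly four families occur. For a constant nonzero mass only the Coulomb potential remains, which gives a relativistic quantum form of Bertrand's theorem. When a tensor potential is added, we construct systems whose lowest hidden integral has arbitrarily high order.

## 1. Introduction

The published classifications of superintegrable systems with spin-orbital interaction proceed one order at a time. This article treats all orders at once, for a relativistic particle of spin $\frac12$ in a central field. With $\hbar=c=1$, the Hamiltonian is

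$$H=(\vec\alpha,\vec p)+\beta M(r)+V(r)+\frac{i}{r}\,\beta(\vec\alpha,\vec x)\,U(r). \tag{1.1}$$

Here $\vec\alpha,\beta$ are the standard Dirac matrices, $M$ is the rest mass plus the scalar potential, $V$ is the vector potential and $U$ is the tensor potential. These are smooth real functions on an open interval $I\subset(0,\infty)$. We put

$$\vec J=\vec L+\tfrac12\vec\sigma,\qquad K=-\beta\big((\vec\sigma,\vec L)+1\big),\qquad \Sigma=V+M,\qquad \Delta=V-M .$$

An *integral of motion* is a matrix differential operator of finite order, with smooth coefficients on the shell $r\in I$, that commutes with $H$. The operators $\vec J$ and $K$ are always integrals. We call an integral *hidden* if it does not commute with $K$. The other integrals give nothing new, since on each eigenspace of $K$ they are polynomials in $H$ and $\vec J$ (Section 6).

In classical mechanics, Bertrand's theorem singles out the Coulomb and oscillator potentials. For the nonrelativistic Hamiltonian with a spin-orbital term, Winternitz and Yurduşen classified the first-order integrals [1]. Second-order integrals were treated in [2, 3], and first-order integrals for two particles of spin $\frac12$ in [4].

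For the Dirac equation with $U=0$, the best known hidden symmetry is the Johnson–Lippmann operator of the Coulomb problem [5]. The spin and pseudospin symmetries occur when $\Delta$ or $\Sigma$ is constant [6, 7]. They extend to $U(3)$ or $SO(4)$ when the remaining potential is of oscillator or Coulomb form [8, 9].

The converse results known to us assume a form for the integral. The closest is due to Leviatan [10], who considered first-order operators intertwining two radial Hamiltonians and obtained the Coulomb, spin and pseudospin cases. Khachidze and Khelashvili [11] singled out the Coulomb potential within an ansatz for an operator anticommuting with $K$. We make no such assumption. We borrow the decomposition into $O(3)$ multiplets from [1] and the use of radial intertwiners from [10, 12].

Section 2 reduces the problem to a system of ordinary differential equations. In Section 3 a formal WKB expansion shows that, with two exceptions, the potentials are algebraic. Their complex singularities are studied in Section 4, and the equations are solved for $U=0$ in Section 5. The resulting systems are discussed in Section 6, and Section 7 gives examples with $U\neq0$. The theorems are stated in Section 8.

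## 2. $O(3)$ multiplets and radial intertwiners

Let $\sigma_r=(\vec\sigma,\vec x)/r$ and write $\Psi=r^{-1}(F,-i\sigma_rG)^T$, where $F$ and $G$ are two-component spinors. Then $K$ acts on both $F$ and $G$ as $\mathcal K=-(\vec\sigma,\vec L)-1$, which anticommutes with $\sigma_r$. On the eigenspace $\mathcal K=\kappa$, the operator $H$ reduces to a radial operator $H_\kappa$. The equation $H\Psi=E\Psi$ becomes $\psi'=A(\kappa)\psi$, with $\psi=(F,G)^T$ and

$$A(\kappa)=\Big(\frac\kappa r+U\Big)S_1+MS_2+(E-V)S_3, \tag{2.1}$$

$$S_1=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad S_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad S_3=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

We now regard $\kappa$ and $E$ as indeterminates, and *degree* means total degree in them. Let $\epsilon=\pm1$ and $n\in\mathbb Z$. An *intertwiner of type* $(\epsilon,n)$ is a nonzero $2\times2$ matrix $T$, polynomial in $\kappa,E$ with coefficients smooth in $r$, such that

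$$T'=A(\epsilon\kappa+n)\,T-T\,A(\kappa). \tag{2.2}$$

Every radial differential operator can be written uniquely as $D=\sum T_j(r)H_\kappa^j$. It acts on solutions of energy $E$ as the matrix $T=\sum T_jE^j$. Thus (2.2) is equivalent to $H_{\epsilon\kappa+n}D=DH_\kappa$.

**Lemma 1.**

(a) An intertwiner of type $(\epsilon,n)$ gives an integral $X\ne0$ with $KX=X(\epsilon K+n)$.

(b) Let $Y\neq0$ be an integral. Then there is an intertwiner, of some type $(\epsilon,n)$ and of degree at most the order of $Y$, such that the block of $Y$ from $\kappa$ to $\epsilon\kappa+n$ is nonzero for infinitely many $\kappa$.

*Proof.* (a) Multiplication by $x_3/r$ connects $\kappa$ only with $\kappa\pm1$ and $-\kappa$. Hence the angular operators $Z_\pm=(\operatorname{ad}\mathcal K\pm1)\{\mathcal K,x_3/r\}$ shift $\kappa$ by $\pm1$. For large $|\kappa|$ they do not annihilate the harmonics with $J_3=\frac12$. A suitable product $Z$ of $Z_\pm$ and $\sigma_r$ therefore satisfies $\mathcal KZ=Z(\epsilon\mathcal K+n)$. If $T=\sum T_{ij}\kappa^iE^j$, take $X=Z\sum T_{ij}\mathcal K^iH^j$.

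(b) Rotations preserve the order of an integral and the vanishing of each of its blocks. By the Peter–Weyl theorem we may replace $Y$ by an irreducible multiplet $\{Y_\nu\}$. Choose the largest $\nu$ for which $Y_\nu$ does not annihilate all highest weight vectors of $\vec J$. Since $[J_+,Y_\nu]$ is a multiple of $Y_{\nu+1}$, the operator $Y_\nu$ maps highest weight vectors to highest weight vectors.

For angular momentum $l+\frac12$ these vectors are built from $e_l=((x_1+ix_2)/r)^l(1,0)^T$ and $\sigma_re_l$, which have $\kappa=-(l+1)$ and $\kappa=l+1$. Evaluate on the positive $x_1$ axis. This shows that the four blocks of $Y_\nu$ from $l$ to $l+\nu$ are radial operators depending polynomially on $l$. Their total degree in $l$ and $d/dr$ is at most the order of $Y$. One block is nonzero, and it gives $T$. ∎

Applying (b) to $Y=[K,X]$, we see that a hidden integral exists if and only if there is an intertwiner of a type other than $(1,0)$.

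## 3. Determining equations for an intertwiner

In Sections 3–6 we set $U=0$.

### 3.1 Derivation

Conjugation by $S_2$ reverses the signs of $\kappa$, $E$ and $V$. It exchanges $\Sigma$ with $-\Delta$ and reverses the sign of $n$. Using this symmetry and translating $\kappa$, we write (2.2) as $T'=A(\eta-\xi)T-TA(\eta+\xi)$, where $n\ge0$ and

$$(\xi,\eta)=(\kappa,\tfrac n2)\ \text{ for a reflection }(\epsilon=-1),\qquad (\xi,\eta)=(\tfrac n2,\kappa)\ \text{ for a shift }(\epsilon=1).$$

Let a dot denote $r\,d/dr$. For $T=\begin{pmatrix}h+g&a\\ b&h-g\end{pmatrix}$ the determining equations are

$$\begin{aligned}\dot h&=2\xi g,&\qquad \dot g&=2\xi h+r(E-\Sigma)a+r(E-\Delta)b,\\ \dot a&=-2\eta a-2r(E-\Delta)g,& \dot b&=2\eta b-2r(E-\Sigma)g.\end{aligned} \tag{3.1}$$

They imply that $\det T=h^2-g^2-ab$ does not depend on $r$.

### 3.2 Terms of highest degree

Put $k=\kappa/r$, $\lambda^2=k^2-E^2$ and $A_1=kS_1+ES_3$. Let $\tilde T=T$ for a shift and $\tilde T=S_3^{-1}T$ for a reflection. Then $\tilde T$ intertwines $A(\kappa+\frac n2)$ with $A(\kappa-\frac n2)$, where $M$ is replaced by $\epsilon M$ in the second matrix. We denote the degree of $T$ by $d$ and mark the terms of that degree by a subscript $d$.

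**Lemma 2.** We have $\tilde T_d=c\,(k+A_1)^n$, where $c(\kappa,E)$ is a polynomial with constant coefficients. Intertwiners of type $(1,0)$ are scalar polynomials with constant coefficients. All intertwiners of a given type are polynomial multiples of one of them.

*Proof.* The terms of degree $d+1$ give $[A_1,\tilde T_d]=0$. Take the trace of the equation of degree $d$ against the eigenprojections of $A_1$. This shows that the eigenvalues of $\tilde T_d$ satisfy

$$\mu_\pm'=\mp\frac{nk}{r\lambda}\,\mu_\pm .$$

The functions $(k\pm\lambda)^n$ satisfy the same equations. Hence $\tilde T_d(k-A_1)^n=u+vA_1$ has eigenvalues independent of $r$. The polynomial $v^2\lambda^2$ is then independent of $r$ and vanishes on all the lines $\kappa=Er$, so $v=0$. The factor $c=uE^{-2n}$ is a polynomial because $(k+A_1)^n\neq0$ at $E=0$.

For type $(1,0)$, subtract $c$ and use induction on $d$. If $T_1,T_2$ have the same type, then $\det T_1\ne0$ and $\operatorname{adj}(T_1)T_2$ has type $(1,0)$. So $T_2$ is a rational multiple of $T_1$, and the multiple is polynomial when $T_1$ has least degree. ∎

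Write $(k+A_1)^n=C_n+D_nA_1$. Then $C_n$ and $D_n$ are the homogenized Chebyshev polynomials in $k/E$ of the first and second kinds, of degrees $n$ and $n-1$. We obtain

$$\begin{aligned}&\text{shift:}&&h_d=cC_n,\quad g_d=-ckD_n;\\ &\text{reflection:}&&h_d=-cED_n,\quad g_d=0,\quad a_d=cD_{n+1},\quad b_d=cE^2D_{n-1},\end{aligned} \tag{3.2}$$

with the convention $E^2D_{-1}=-1$.

### 3.3 The next two degrees

Let $\mathcal F$ be the complex linear span of the functions

$$r^{2j},\qquad (r^2-y_0)^{-j-1/2},\qquad j=0,1,2,\dots,\quad y_0\in\mathbb C .$$

**Lemma 3.** For a shift with $n\geq1$,

$$V,\quad rM',\quad M^2+(rV^2)'\ \in\mathcal F. \tag{3.3}$$

For a reflection, $\mathcal F$ contains $N=M+nV$ and

$$Q=n\big(M^2+(rV^2)'\big)+2V(rM)'=(n^3-n)V^2+2\big(rN'+(1-n^2)N\big)V+nN^2. \tag{3.4}$$

*Proof.* Let $\mathcal R$ be the ring generated by the smooth functions of $r$, by $\kappa,E,\lambda^{\pm1}$, and by the inverses of nonzero homogeneous polynomials in $\kappa,E$ with constant coefficients. We use formal series in descending degree. The sign $\equiv$ denotes equality, in each degree, modulo $r$-derivatives of elements of $\mathcal R$.

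**i) The formal momentum.** Put $k=\rho\cosh\theta$ and $E-V=\rho\sinh\theta$. The substitution $\psi=e^{\theta S_2/2}\phi$ replaces $A(\kappa)$ by $\rho S_1+\tilde MS_2$, where

$$\tilde M=M-\tfrac12\theta',\qquad \theta'=\frac{k}{\rho^2}\Big(\frac{E-V}r-V'\Big).$$

The ratio $u=\phi_1/\phi_2$ satisfies $u'=-2\rho u+\tilde M(1-u^2)$. This equation has a unique formal solution of negative degree,

$$u=\frac{\tilde M}{2\rho}-\frac1{2\rho}\Big(\frac{\tilde M}{2\rho}\Big)'+\cdots .$$

Up to terms of degree $\leq-3$ we therefore have

$$\Lambda(\kappa;M):=\phi_2'/\phi_2=\rho+\tilde Mu\equiv\rho+\frac{\tilde M^2}{2\rho}.$$

After this substitution in both systems, $\tilde T$ becomes a series over $\mathcal R$ with leading term $c(k+\lambda S_1)^n$. By uniqueness, it maps the vector $(u,1)^T$ of the first system to $\mu$ times that of the second, where $\mu=c(k+\lambda)^n(1+\cdots)$. Hence in all negative degrees

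$$\Lambda(\kappa+\tfrac n2;M)-\Lambda(\kappa-\tfrac n2;\epsilon M)=-\mu'/\mu\equiv0. \tag{3.5}$$

**ii) Expansion.** Let $w=k/(r\lambda^3)=-\partial_\kappa\lambda^{-1}$. We integrate by parts using $(f\lambda^{-j})'=f'\lambda^{-j}+jfk^2\lambda^{-j-2}/r$. The terms of $\Lambda$ of degrees $1$, $0$ and $-1$ are $\lambda$, $EV/\lambda$ and

$$\frac{M^2}{2\lambda}-\frac{k^2V^2}{2\lambda^3}-\frac{EMw}2+\frac{k^2E^2}{8r^2\lambda^5}\equiv\frac{M^2+(rV^2)'}{2\lambda}-\frac{EMw}2+\frac{E^2w}{24\kappa}.$$

In degree $-2$ we need only the part odd in $M$, which is

$$\frac{Mk(V'+V/r)}{2\lambda^3}+\frac{3MVkE^2}{2r\lambda^5}\equiv-\tfrac12V(rM)'w .$$

We also have $\partial_\kappa(Mw)\equiv rM'w/\kappa$ and $\partial_\kappa^2\lambda=-E^2w/\kappa$. The terms free of the potentials drop out, because $w=E^{-2}(k/\lambda)'\equiv0$. Degrees $-1$ and $-2$ of (3.5) now read

$$nEVw\equiv0,\qquad n\big(M^2+(rV^2)'+E\,rM'/\kappa\big)w\equiv0$$

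for a shift, and $ENw\equiv0$, $Qw\equiv0$ for a reflection. The parts even and odd in $E$ are separately exact.

**iii) If $f(r)w\equiv0$, then $f\in\mathcal F$.** Set $E=1$, $y=\kappa^2$ and $z=r^2$. Taking the appropriate parities in $\lambda$ and $\kappa$, we may write the primitive as $\kappa R\,(y-z)^{-1/2}$. Here $R$ is rational in $y$, with possible poles at $y=z$ and at finitely many constants $y_i$, and

$$f=2(y-z)\,\partial_zR+R .$$

A pole at $y=z$ could not cancel in this equation. So $R=\sum c_{ij}(z)(y-y_i)^{-j}+\sum p_j(z)y^j$, with smooth coefficients. With primes now denoting $d/dz$, we find for $j\geq1$

$$(y_i-z)c_{ij}'+\tfrac12c_{ij}=-c_{i,j+1}',\qquad p_{j-1}'=zp_j'-\tfrac12p_j,$$

and $f=2\sum_ic_{i1}'-2zp_0'+p_0$. By descending induction, each $p_j$ is a polynomial and each $c_{ij}$ is a combination of $(z-y_i)^{1/2-l}$ with $l\geq0$. If $y_i$ lies in the range of $z$, smoothness forces $c_{ij}=0$. Thus $f\in\mathcal F$. ∎

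### 3.4 Algebraicity

We set aside two cases, which reappear in Section 5. They are the reflection with $n=0$ and $rM$ constant, and the reflection with $n=1$ and $N=\Sigma$ constant.

In every other nontrivial case, Lemma 3 gives nontrivial algebraic equations for $V$ and $M$. A smooth solution of such an equation is analytic. Indeed, on each side of a point it equals a Puiseux series, and smoothness makes both series the same power series. Hence $V$ and $M$ are algebraic functions.

The coefficients of $T$ then lie in the field $\mathbb C(r,V,M)$. To see this, take $T$ of least degree. Its coefficients satisfy a first-order linear system, together with linear constraints, over that field. By Lemma 2 the solution space has dimension one. Differentiating the constraints until their rank stabilizes determines $T$ over the field up to a scalar function. By (3.2), this function also lies in the field.

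## 4. Singularities of the potentials

We continue $V$, $M$ and $T$ to their common compact Riemann surface, whose points we call *places*. At each place they have Puiseux expansions with coefficients in $\mathbb C(\kappa,E)$, and all orders and limits refer to these expansions.

A place over $r_0\neq0,\infty$ is called *inner*. There we put $x=r-r_0$ and write $\operatorname{ord}f=\gamma$ if the leading term of $f$ is a multiple of $x^{-\gamma}$. An element of $\mathcal F$ has the following behavior.

- At an inner place it is holomorphic in $x$, or it has a pole of order $\frac12,\frac32,\frac52,\dots$
- Over $r=0$ it is bounded, or it has a pole of odd integer order.
- At infinity it is a polynomial in $r^2$ plus $O(1/r)$.

### 4.1 The origin and infinity

**Lemma 4.**

(a) If $h$ is unbounded at a place over $0$ or $\infty$, then $r^2(E-\Sigma)(E-\Delta)\to0$ there. The place must lie over $0$, and $T$ cannot be a reflection with $n=0$.

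(b) At infinity, $r^2(E-\Sigma)(E-\Delta)g^2$ is bounded.

*Proof.* We may assume $g\neq0$, so that $a,b\ne0$. Equations (3.1) give

$$4r^2(E-\Sigma)(E-\Delta)g^2=(\dot a/a+2\eta)(\dot b/b-2\eta)\,ab,\qquad ab=h^2-g^2-\det T. \tag{4.1}$$

Let $j,j_a,j_b$ be the leading exponents of $r$ in $h,a,b$. If $h$ is unbounded, then $g/h\to j/(2\xi)$, and

$$4r^2(E-\Sigma)(E-\Delta)\to(j_a+2\eta)(j_b-2\eta)\cdot(4\xi^2/j^2-1).$$

The left side does not involve $\kappa$, while exactly one of $\xi,\eta$ equals $\kappa$. So the limit is zero. This is impossible at infinity, since $E-\Sigma$ and $E-\Delta$ cannot tend to zero. Thus $h$, $g$ and $ab$ are bounded at infinity, and (4.1) gives (b).

For a reflection with $n=0$ we would have $j_aj_b=0$ and $j_a+j_b=2j<0$. Suppose, for example, that $j_a=2j$. Then $E-\Delta=-\dot a/(2rg)$ has a pole of order greater than $1$. The limit just found forces this order to be less than $2$, and forces $\Sigma=o(1/r)$. So $M$ has a pole of order strictly between $1$ and $2$, contrary to $M=N\in\mathcal F$. ∎

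### 4.2 Inner places

**Lemma 5.** At every inner place the following hold.

(a) For a reflection with $n\le1$, the function $h$ is bounded.

(b) For a shift with $n\geq1$ or a reflection with $n\geq2$, the potentials are holomorphic in $x$.

*Proof.* **i) Statement (b) holds when $T$ is bounded.** Suppose not. Let $j$ be the least exponent in $\Sigma$ or $\Delta$ that is not a nonnegative integer, and let $\Sigma_j,\Delta_j$ be its coefficients. By (3.1), all exponents of $T$ below $j+1$ are nonnegative integers. Since $T_d$ is holomorphic, the terms $x^j$ of degree $d$ in (3.1) give

$$\Sigma_ja_d+\Delta_jb_d=0,\qquad \Sigma_jg_d=\Delta_jg_d=0\qquad\text{at }r=r_0 .$$

By (3.2), $g_d\neq0$ for a shift. For a reflection with $n\geq2$, the polynomials $a_d,b_d$ are linearly independent over $\mathbb C$. In both cases $\Sigma_j=\Delta_j=0$, a contradiction.

**ii) Shifts.** By (3.3), a pole of $V$ or $M$ has half-odd order. A pole of $V$ gives $(rV^2)'$ a pole of even order, and a pole of $M$ gives $M^2$ a pole of odd order. Either contradicts the last condition in (3.3). So $V$ and $M$ are bounded, hence $T$ is bounded, and i) applies.

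**iii) Reflections: reduction to a simple pole.** If $g$ is bounded, then so are $h$ and $ab$. For $n\geq2$ neither $a$ nor $b$ tends to zero, by (3.2), so $T$ is bounded. It remains to exclude $\gamma=\operatorname{ord}g>0$. For $n\leq1$ we may assume that $h$ is unbounded, that is, $\gamma>1$.

Now $ab/g^2\to-1$, so $\operatorname{ord}a+\operatorname{ord}b=2\gamma$. Let $\delta=\operatorname{ord}(E-\Delta)$ and $\sigma=\operatorname{ord}(E-\Sigma)$, both of which are nonnegative. By (3.1),

$$\delta\leq\operatorname{ord}a+1-\gamma,\qquad \sigma\leq\operatorname{ord}b+1-\gamma .$$

Equality holds in the first exactly when $\operatorname{ord}a\neq0$, and in the second exactly when $\operatorname{ord}b\neq0$.

If $\operatorname{ord}a$ and $\operatorname{ord}b$ are both nonzero, then $4x^2(E-\Sigma)(E-\Delta)\to-\operatorname{ord}a\cdot\operatorname{ord}b$. This limit does not involve $E$, so $\sigma,\delta>0$ and $\sigma+\delta=2$. If one of the two orders is zero, then $\gamma<1$, one of $\sigma,\delta$ equals $1+\gamma$, and the other is less than $1$. Thus either $\sigma=\delta=1$, or $\sigma\neq\delta$ and $1<\max(\sigma,\delta)<2$.

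For $n=1$ we have $\Sigma=N$, so $\{\sigma,\delta\}=\{\frac12,\frac32\}$. Then $Q=N^2+2rN'V$ has order $3$ or $4$, which is impossible.

For $n\neq1$ and $\sigma\ne\delta$, both $V$ and $2N=(n+1)\Sigma+(n-1)\Delta$ have order $\max(\sigma,\delta)$. This order must be $\frac32$, and then (3.4) gives $\operatorname{ord}Q=4$, again impossible.

We are left with $n\neq1$ and $\sigma=\delta=1$. Then $\operatorname{ord}N\leq\frac12$, so

$$V\sim v/x,\qquad\Sigma\sim(1-n)v/x,\qquad\Delta\sim(1+n)v/x,\qquad v\neq0 .$$

**iv) The simple pole.** Give $\kappa$ and $E$ weight $1$, and give $x$ weight $-1$. Let $h^0,a^0,b^0$ be the constant terms of $h,a,b$. Their contribution to $g'$ is

$$2kh^0+(E-\Sigma)a^0+(E-\Delta)b^0 .$$

By (3.2), its part of highest weight is

- $-v\big[(1-n)a_d+(1+n)b_d\big]_{r=r_0}\,x^{-1}$, if $n\geq2$;
- $-2c\mu x^{-1/2}$, if $n=0$ and $M\sim\mu x^{-1/2}$ with $\mu\ne0$.

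In these two cases it is a nonzero multiple of $x^{j_0}$, with $j_0=-1$ or $-\frac12$, and its weight is at least $d+\frac12$.

Let $W$ be the largest weight occurring in $g$, $h-h^0$, $a-a^0$ and $b-b^0$. Then $W+1\geq d+\frac12$. The parts of weight $W$ satisfy (3.1) with $r$ frozen at $r_0$, with the $\eta$ terms omitted, and with $\Sigma,\Delta$ replaced by their leading terms. The equation for $g$ may also contain the source proportional to $x^{j_0}$.

The part of $h-h^0$ of weight $W$ is a nonzero finite sum $\sum h_jx^j$, with $h_0=0$. Also $h_1=0$, since otherwise $a+b$ would contain a logarithm. Eliminating $g$, $a$ and $b$ gives

$$\lambda_0^2\,h_j+Ev\,\frac{2j+1}{j}\,h_{j+1}+e_j\,h_{j+2}=C\,\delta_{j,j_0}. \tag{4.2}$$

Here $\lambda_0^2=\kappa^2/r_0^2-E^2$, the $e_j$ are numbers, and the terms containing $h_1$ are omitted.

Equation (4.2) shows that the largest exponent in the sum is $j_0$. By induction, $h_{j_0-i}=h_{j_0}\lambda_0^{-2i}\Pi_i$, where $\Pi_i$ is a polynomial congruent modulo $\lambda_0^2$ to a nonzero multiple of $E^i$. So infinitely many $h_j$ are nonzero, a contradiction.

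Finally, let $n=0$ with $M$ holomorphic. Then $Q=2V(rM)'$ has integer order, so it is holomorphic, and $V$ and $T$ are Laurent series. The polar parts of $g,a,b$ are determined by that of $h$. Only polar parts enter the coefficients of $x^j$, $j\leq-2$, in (3.1). Hence the highest weight part of the polar part of $h$ satisfies the homogeneous equation (4.2) for all $j\leq-2$. Its largest exponent must be $-1$, and the same induction gives a contradiction. ∎

## 5. Solution of the determining equations

We say that the potentials belong to the *Bertrand class* if one of $\Sigma,\Delta$ is constant and the other has the form $A_0+A/r$ or $A_0+Ar^2$.

### 5.1 A scalar equation for reflections

For a reflection, (3.1) is invariant under $(\kappa,h)\to(-\kappa,-h)$. We take the even or odd part of $T$ and multiply by $\kappa$ if necessary. We may then assume that $f=h/\kappa$, $g$, $a$ and $b$ are polynomials in $z=\kappa^2$ and $E$. Put

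$$p=r^{1+n}(E-\Delta),\qquad q=r^{1-n}(E-\Sigma).$$

Then $g=\frac12\dot f$, $\;d(r^na)=-p\,df$ and $d(r^{-n}b)=-q\,df$, so

$$2zf=\tfrac12\ddot f+q\!\int\! p\,df+p\!\int\! q\,df. \tag{5.1}$$

Let $i_0$ be the larger of the degrees of $a$ and $b$ in $z$. Then $f=\sum_{l\geq1}z^{i_0-l}f^{(l)}$, where

$$f^{(1)}=c_1q+c_2p,\qquad 2f^{(l+1)}=\tfrac12\ddot f^{(l)}+q\!\int\! p\,df^{(l)}+p\!\int\! q\,df^{(l)} . \tag{5.2}$$

Here $c_1,c_2$ are polynomials in $E$, not both zero. For $p=r^\mu$, $q=r^\nu$ and $f=r^j$, the integral terms equal $\chi(j;\mu,\nu)r^{j+\mu+\nu}$ up to constants of integration, with

$$\chi(j;\mu,\nu)=\frac{j(2j+\mu+\nu)}{(j+\mu)(j+\nu)}.$$

### 5.2 Reflections with $n=0$

By Lemmas 4 and 5, $h$ has no poles, so $f^{(1)}$ is a constant $c_3(E)$. That is,

$$(c_1+c_2)(E-V)+(c_2-c_1)M=c_3/r .$$

If $c_1+c_2=0$, then $M=B/r$ with $B$ constant. Otherwise we divide by $c_1+c_2$ and differentiate in $E$. This shows that $M$, and then $V$, is a combination of $1$ and $1/r$.

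### 5.3 Reflections with $n=1$

Here $q=E-\Sigma$, $p=r^2(E-\Delta)$, $\Sigma\in\mathcal F$ and $Q=\Sigma^2+r\Sigma'(\Sigma+\Delta)$.

Suppose first that $f^{(1)}$ is constant. If $c_2=0$, then $\Sigma$ is constant. Otherwise, division by $c_2$ and differentiation in $E$ give

$$\Sigma=A_0+Ar^2,\qquad\Delta=B_0+B/r^2 .$$

Now suppose that $f^{(1)}$ is not constant. By Lemmas 4 and 5, its poles lie over $0$, and $pq\to0$ at each of them. At such a place $p\to0$, so $q$ has a pole, of order less than $2$. Hence $\Sigma\sim A/r$ with $A\neq0$, and $\Delta=o(1/r)$ there.

**Case I: $c_2\neq0$.** Differentiating $f^{(1)}/c_2$ in $E$ shows that $r^2-\Sigma\,\partial_E(c_1/c_2)$ has poles only over $0$. So $\Sigma=A_2r^2+A_0+A/r$ with $A_2\neq0$. Since $f^{(1)}$ is bounded at infinity, $\Delta=\mathrm{const}+O(r^{-2})$ there. The expansion of $Q$ at infinity then contains $3AA_2r$, contrary to $Q\in\mathcal F$.

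**Case II: $c_2=0$.** Now $\Sigma=A_0+A/r$ and $Q=A_0\Sigma-A\Delta/r$, so $\Delta/r\in\mathcal F$. Since $g$ contains a term $1/r$, Lemma 4(b) shows that $\Delta$ is bounded at infinity. By (5.2),

$$2f^{(2)}/c_1=\tfrac12\ddot q+q\!\int\!p\,dq+\tfrac12p\,(q^2-C),$$

and boundedness at infinity forces $C=(E-A_0)^2$. At an inner pole of $\Delta$ the last term would give $f^{(2)}$ a pole, which is excluded by Lemma 5. Thus $\Delta/r$ is an element of $\mathcal F$ without inner poles, which is $O(1/r)$ at infinity and $o(r^{-2})$ at $0$. So $\Delta$ is constant, and the potentials belong to the Bertrand class.

### 5.4 Shifts

For shifts, and also for reflections with $n\geq2$, Lemma 5 shows that $V=\sum V_jr^j$ and $M=\sum M_jr^j$ are finite sums of rational powers. By (3.2), $h_d$ has a pole at $0$ and contains a term $r^{-1}$ or $r^{-2}$. Lemma 4 therefore gives

$$(E-\Sigma)(E-\Delta)=o(r^{-2})\ \ (r\to0),\qquad (E-\Sigma)(E-\Delta)=O(r^2)\ \ (r\to\infty). \tag{5.3}$$

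For a reflection with even $n$ the term $r^{-1}$ occurs, and the second bound improves to $O(1)$. From (5.3) we conclude the following.

- All exponents lie in $(-2,2]$.
- $M_{-1}=\epsilon_1V_{-1}$ and $M_2=\epsilon_2V_2$, with $\epsilon_1,\epsilon_2=\pm1$.
- An exponent present in both $\Sigma$ and $\Delta$ lies in $(-1,1]$. If it is positive, then $V_2=M_2=0$.

For a shift, (3.3) leaves only the exponents $-1$, $0$ and $2$. The coefficient of $r$ in $M^2+(rV^2)'$ is $(2\epsilon_1\epsilon_2+4)V_{-1}V_2$, and it must vanish. So the potentials belong to the Bertrand class.

### 5.5 Reflections with $n\geq2$

Now $N$ contains only the exponents $-1$, $0$ and $2$. By (3.4), $V$ is at most quadratic over $\mathbb C(r)$, so its exponents lie in $\frac12\mathbb Z$. For $j\ne-1,0,2$ we have $M_j=-nV_j$, so such an exponent of $V$ is present in both $\Sigma$ and $\Delta$. It can only be $-\frac12$, $\frac12$ or $1$. We shall use the fact that

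$$Q=\sum_{i,j}\big[nM_iM_j+n(i+j+1)V_iV_j+2(j+1)V_iM_j\big]r^{i+j}$$

contains neither $r^{-3/2}$ nor $r$. We exclude four cases in turn.

**Case I: $V_{-1/2}=v\neq0$.** The coefficient of $r^{-3/2}$ in $Q$ is $-2nv(n\epsilon_1+1)V_{-1}$, so $V_{-1}=M_{-1}=0$. Near $r=0$ we then have

$$p=r^{1+n}\big(E-(n+1)vr^{-1/2}+O(1)\big),\qquad q=r^{1-n}\big(E+(n-1)vr^{-1/2}+O(1)\big).$$

Give $E$, $r$ and $\kappa$ the weights $1$, $-1$ and $0$. Take the part of $T$ of highest weight and the part whose weight is lower by $\frac12$, and set $E=1$. The corresponding parts of $f$ are finite sums $\sum f_jr^j$ and $\sum\tilde f_jr^j$ over $j\leq0$. Write $\chi(j)=\chi(j;1+n,1-n)$.

The first sum solves the free equation (5.1), so for some constant of integration $C$,

$$(2z-\tfrac12j^2)f_j=\chi(j-2)f_{j-2}+C\delta_{j,1-n}.$$

This sum is not constant, because $1$, $r^{1-n}$ and $r^{1+n}$ are linearly independent. Its nonzero exponents are therefore $1-n,3-n,\dots,t$, where $t=-1$ for even $n$ and $t=-2$ for odd $n$. Solving downwards, we see that $C/f_t$ and all $f_j/f_t$ with $j<t$ are polynomials in $z$ vanishing at $z=t^2/4$.

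The second sum has half-odd exponents and satisfies

$$(2z-\tfrac12j^2)\tilde f_j=\chi(j-2)\tilde f_{j-2}+v\,\tau(j-\tfrac32)f_{j-3/2}+(n-1)vC\delta_{j,1/2-n},$$

where $\tau(j)=(n-1)\chi(j;1+n,\frac12-n)-(n+1)\chi(j;\frac12+n,1-n)$. For both values of $t$,

$$\tau(t)=\frac{3t(2t+\frac32)}{n^2-(t+\frac12)^2}\neq0 .$$

Since $\chi$ does not vanish at half-odd points, we can again solve downwards, and each $\tilde f_j/f_t$ is a polynomial in $z$. At $z=t^2/4$ we find $\tilde f_{t-1/2}/f_t=-v\tau(t)/\chi(t-\frac12)\neq0$. Each further step multiplies this value by $(t^2-j^2)/(2\chi(j-2))\neq0$. So the sum is infinite, a contradiction.

**Case II: $V_1\neq0$.** Then $n$ is odd, and at infinity $p$ and $q$ have exponents $n+2$ and $2-n$. Every $f^{(l)}$ is bounded there, so $c_2=0$ and $f^{(1)}$ has leading exponent $2-n$.

Suppose that $f^{(l)}$ has an odd leading exponent $j$ with $2-n\le j\leq-1$. Then $\chi(j;n+2,2-n)\neq0$. The constants of integration in (5.2) cannot cancel the resulting term $r^{j+4}$, since $2-n<j+4<n+2$. Boundedness also excludes adding a multiple of $p$. Thus $f^{(l+1)}$ has leading exponent $j+4$. Eventually this exponent is positive, a contradiction.

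**Case III: $V_{1/2}\neq0$.** The coefficient of $r$ in $Q$ is now $(n^3-n)V_{1/2}^2\neq0$, a contradiction.

**Case IV: $V_{-1}V_2\neq0$.** The coefficient of $r$ in $Q$ is $2V_{-1}V_2(n\epsilon_1\epsilon_2+2n+3\epsilon_2)$. It vanishes only for $n=3$, $\epsilon_1=1$ and $\epsilon_2=-1$. Then $\Sigma=A_0+A/r$ and $\Delta=B_0+Br^2$, with $AB\neq0$. Boundedness at infinity gives $f^{(1)}=c_1q$ and excludes a multiple of $p$ in the next step. But (5.2) then gives $2f^{(2)}$ the unbounded term $-\frac12c_1AB(E-A_0)\,r$, a contradiction.

Hence the potentials again belong to the Bertrand class.

## 6. Discussion of results

All the potentials found above do have hidden integrals. For a reflection, (3.1) is solved by

$$g=0,\qquad a=c_1r^{-n},\qquad b=c_2r^n,\qquad h=\mathrm{const},$$

provided that $2\kappa h+c_1q+c_2p=0$. This gives the following table, to which one adds the images of rows 1 and 4 under $\Sigma\leftrightarrow-\Delta$.

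| | Potentials | $n$ | $c_1$ | $c_2$ | $h$ |
|---|---|---|---|---|---|
| 1 | $\Sigma=A_0$ | 1 | $2\kappa$ | $0$ | $A_0-E$ |
| 2 | $M=B/r$ | 0 | $\kappa$ | $-\kappa$ | $B$ |
| 3 | $\Sigma=A_0+\frac Ar,\ \Delta=B_0+\frac Br$ | 0 | $2\kappa(E-B_0)$ | $-2\kappa(E-A_0)$ | $A(E-B_0)-B(E-A_0)$ |
| 4 | $\Sigma=A_0+Ar^2,\ \Delta=B_0+\frac B{r^2}$ | 1 | $2\kappa(E-B_0)$ | $2\kappa A$ | $AB-(E-A_0)(E-B_0)$ |

Rows 1 and 3 are the cases listed in [10]. Row 2 reduces to chiral symmetry for $B=0$, and its operator is of the kind used to decouple Coulomb problems with variable mass [13]. The potentials of row 4 were recently solved in terms of Laguerre polynomials [14]. Their intertwiner is of second order in $d/dr$, so it lies outside the ansatz of [10].

Every member of the Bertrand class has a shift, in agreement with [8, 9]. Let $\Delta=B_0$ and $\Sigma=A_0+Ar^\mu$, with $(n,\mu)=(1,-1)$ or $(2,2)$. Take $h=h^0+r^{-n}$, $g=-r^{-n}$ and

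$$a=\frac{2(E-B_0)r^{1-n}}{2\kappa+1-n},\qquad b=2r^{1-n}\Big(\frac{E-A_0}{1-n-2\kappa}-\frac{Ar^\mu}{1-n+\mu-2\kappa}\Big).$$

Then $r(E-\Sigma)a+r(E-\Delta)b$ is constant, and (3.1) holds for a suitable constant $h^0$. Clearing denominators gives an intertwiner.

Two reflections of different types compose to a nontrivial shift. So for potentials in the table but outside the Bertrand class, the only types are $(1,0)$ and a single $(-1,n)$. Let $X$ be any integral and put $Y=[K,X]$. The integral $KY+Y(K-n)$ has no blocks of these two types, so it vanishes by Lemma 1(b). Thus $X$ connects $\kappa$ only with $\kappa$ and $n-\kappa$.

Finally, consider a multiplet of integrals commuting with $K$. By the proof of Lemma 1(b) and by Lemma 2, its component $Y_0$ acts on highest weight vectors as a polynomial in $H$. The Wigner–Eckart theorem then shows that on each eigenspace of $K$ the multiplet consists of polynomials in $H$ and $\vec J$, as stated in the Introduction.

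## 7. Examples with a tensor potential

For $U\neq0$, intertwiners of type $(-1,0)$ satisfy (3.1) with $\xi=\kappa$ and $\eta=rU$. We take

$$U=\frac{m}{2rs},\qquad s=\sqrt{1+\omega r^2},\qquad\omega>0 .$$

The same radical occurs in the nonrelativistic spin-orbital potentials of [1, 2].

**The case $m=1$.** Put $g=0$, $a=c_1(s+1)/r$, $b=c_2(s-1)/r$ and $h=\mathrm{const}$. Equations (3.1) reduce to

$$2\kappa h+c_1(s+1)(E-\Sigma)+c_2(s-1)(E-\Delta)=0 .$$

If $V+sM$ is constant, this is solved with $c_1=-c_2=\kappa$. It also has a nonzero solution whenever $(s+1)\Sigma$ and $(s-1)\Delta$ are affine functions of $s$.

**The case $m=2\ell+1$, $V=0$, $M=\nu/s$.** With sums over $0\leq j\leq\ell$, put

$$h=\kappa\sum f_jr^{-2j},\quad g=-\sum jf_jr^{-2j},\quad a+b=2\sum u_jr^{-2j-1},\quad a-b=2s\sum v_jr^{-2j-1}.$$

Then (3.1) becomes

$$\begin{aligned}(2j+1)u_j-mv_j&=-2(j+1)Ef_{j+1},\\ (2j+1)v_j-mu_j&=-2(j+1)(\omega v_{j+1}+\nu f_{j+1}),\\ (j^2-\kappa^2)f_j&=Eu_j-\nu v_j .\end{aligned}$$

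Start with $u_\ell=v_\ell=1$. For $j<\ell$ the determinant $(2j+1)^2-m^2$ is nonzero, so the system can be solved down to $j=0$. Clearing denominators gives an intertwiner.

These systems have no nontrivial intertwiner of degree less than $m$. For type $(-1,n)$, the proof of Lemma 2 applies with $n$ replaced by $n+m/s$ in the equation for $\mu_\pm$. It gives

$$\tilde T_d=c\,(sk+A_1)^m(k\pm A_1)^{|n|},$$

where the sign is that of $n$. The denominator of $c$ can vanish only where $E=0$ or $E^2+\omega\kappa^2=0$. The matrix product vanishes on none of these lines, so $c$ is a polynomial and $d\geq m$.

For a shift with $n\geq1$, Lemma 2 holds unchanged. At a complex zero of $s$, the potentials have order at most $\frac12$, so $T$ is a power series in $x^{1/2}$. Let $U_1\neq0$ and $M_1$ be the coefficients of $x^{-1/2}$ in $U$ and $M$. The terms $x^{-1/2}$ of degree $d$ in (2.2) give $[U_1S_1+M_1S_2,\,A_1]=0$, which is false. So there is no shift.

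By Lemma 1(b), applied to $[K,X]$, every hidden integral $X$ of these systems has order at least $m-1$.

## 8. Conclusions and outlook

Sections 2–6 prove the following classification.

**Theorem 1.** *Let $U=0$, and let $V$ and $M$ be smooth on an interval. The Hamiltonian (1.1) has a hidden integral of motion of some finite order if and only if one of the following holds, with constants $A_0,A,B_0,B$:*

1. *One of $V+M$ and $V-M$ is constant, the other being arbitrary.*
2. *$M=B/r$, with $V$ arbitrary.*
3. *$V+M=A_0+A/r$ and $V-M=B_0+B/r$.*
4. *$V\pm M=A_0+Ar^2$ and $V\mp M=B_0+B/r^2$.*

*An integral $X\neq0$ with $[K,X]=nX$ for some $n\neq0$ exists exactly in the Bertrand class, where one of $V\pm M$ is constant and the other is $A_0+A/r$ or $A_0+Ar^2$.*

*For all other potentials in the list, every integral connects $\kappa$ only with $\kappa$ and $n-\kappa$. Here $n=0$ in cases 2 and 3, and $n$ is one of $\pm1$ in cases 1 and 4. The intertwiner is that of Section 6, up to a scalar factor.*

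*In particular, if $M$ is a nonzero constant, a hidden integral exists if and only if $V=A_0+A/r$.*

Section 7 proves the second result.

**Theorem 2.** *Let $s=\sqrt{1+\omega r^2}$ with $\omega>0$. The Hamiltonian (1.1) has a hidden integral in each of the following cases:*

1. *$U=1/(2rs)$ and $V=A_0-sM$, with $M$ arbitrary.*
2. *$U=1/(2rs)$, $V+M=A_0+A/(s+1)$ and $V-M=B_0+B/(s-1)$.*
3. *$U=m/(2rs)$, $V=0$ and $M=\nu/s$, where $m$ is any positive odd integer and $\nu$ is real.*

*In case 3 there is no hidden integral of order less than $m-1$.*

Theorem 2 is an existence result, and we do not claim that its list is complete. It does show that no search of bounded order can finish the classification when $U\neq0$. That classification remains open. The additional difficulty is the local analysis at the branch points of $U$.

Our integrals are differential expressions, so their effect on a particular spectrum also depends on the boundary conditions. Pairings that hold at only one energy, such as those recently proved for the Coulomb problem with an anomalous magnetic moment [15], require a separate study.
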